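\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lay}{\mathscr{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
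\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Integral cohomology of elliptic arrangements]{Combinatorics and integral cohomology of elliptic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach two integers $m$ and $t$ to the poset of layers of an elliptic arrangement, and we prove that the poset determines the cohomology algebra of the complement over $\Z[1/mt]$.
The cohomology groups over $\Z[1/m]$ and the mixed Hodge numbers are determined by the arithmetic semimatroid alone.
Examples at every prime show that neither integer can be dropped. In particular, the integral cohomology groups are not combinatorial.
\end{abstract}
\maketitle

\section*{Introduction}

The integral cohomology algebra of the complement of a hyperplane arrangement is determined by the intersection lattice \cite{OT92}.
For elliptic arrangements the known counterpart is rational.
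Pagaria \cite[Theorem 1.2]{Pag18a} deduced from the model of Bibby \cite{Bib16} and Dupont \cite{Dup15} that the poset of layers determines the cohomology algebra over $\Q$.
He also showed that the Tutte polynomial does not determine the Betti numbers \cite{Pag18c}.
Recently Bibby and Ramsey \cite{BR26} presented a rational model for a larger class of arrangements and found torsion in the integral cohomology.

The available integral descriptions use more than the poset.
The cell complex of Delucchi and Pagaria \cite{DP19} is built from a face category, and the chain complexes of Gorinov and Zakharov \cite{GZ26} from the equations.
One case is settled by rigidity: a central arrangement whose characters generate the lattice is determined by its arithmetic matroid (see \cite{Pag17}, and \cite{Len19} for an earlier special case).

We strengthen Pagaria's theorem in two ways.
First, $\Q$ can be replaced by $\Z[1/mt]$.
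Here $m$ is the greatest common divisor of the minors of largest rank of a defining matrix, and $t$ accounts for the translations; $t=1$ for central arrangements and $m=1$ for unimodular ones.
No other prime is inverted, even if it is small compared with the dimension or divides the number of components of some intersection.
Second, the poset is not needed for the additive structure.
The arithmetic semimatroid, which records only ranks and numbers of components, determines the groups over $\Z[1/m]$ and the mixed Hodge numbers.

The results are stated in Section~\ref{sec:arr}.
In Section~\ref{sec:groups} we treat the groups, by a uniqueness property of certain complexes on the lattice of flats.
In Section~\ref{sec:ring} we treat the product.
Section~\ref{sec:ex} contains the examples which show that the hypotheses are needed.

\section{Elliptic arrangements}\label{sec:arr}

\subsection{Definitions}
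Fix an elliptic curve $E=\CC/\Lambda_E$ and a lattice $\Gamma\simeq\Z^n$, and put $T=\Hom(\Gamma,E)\simeq E^n$.
Each $\chi\in\Gamma$ is a homomorphism $T\to E$.
As in \cite{Pag18a}, an \emph{elliptic arrangement} $\A$ is a family of distinct divisors
\[D_i=\chi_i^{-1}(Q_i),\qquad i\in[l]=\{1,\dots,l\},\]
with $\chi_i\in\Gamma$ primitive and $Q_i\in E$.
The \emph{defining matrix} $N\colon\Z^l\to\Gamma$ has columns $\chi_i$.
We write $D=\bigcup_iD_i$ and $M(\A)=T\setminus D$.

For $S\subseteq[l]$ let $\Gamma_S$ be the subgroup generated by the $\chi_i$ with $i\in S$, and let $\rk S$ be its rank. Put
\[D_S=\bigcap_{i\in S}D_i,\qquad \tilde D_S=\bigcap_{i\in S}\ker\chi_i,\qquad c(S)=|\pi_0(D_S)|,\]
and let $T_S$ be the identity component of $\tilde D_S$.
The sets $S$ with $D_S\ne\emptyset$ form a simplicial complex $\Delta$, which contains all independent sets.
For $S\in\Delta$ the space $D_S$ is a coset of $\tilde D_S$. Naturally in $S$, we have
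\begin{equation}\label{eq:comp}
\pi_0(\tilde D_S)=\Hom(\tors(\Gamma/\Gamma_S),E).
\end{equation}
The arrangement is \emph{central} if all $Q_i$ are zero, \emph{unimodular} if $c(S)\le1$ for all $S$, and \emph{essential} if $\rk[l]=n$.

A \emph{layer} is a component of some $D_S$. The layers, ordered by reverse inclusion, form the graded poset $\Lay(\A)$.
We call the pair of functions $(\rk,c)$ the \emph{arithmetic semimatroid} of $\A$ (compare \cite{DR18}).
For a central arrangement it is the arithmetic matroid of \cite{DM13}, with the multiplicities squared.

The poset carries the same information as the function $\rk$ together with the functor $S\mapsto\pi_0(D_S)$.
Indeed, its atoms are the divisors, $\pi_0(D_S)$ is the set of minimal upper bounds of $S$, and $S$ is independent exactly when it has such a bound of rank $|S|$.
Conversely, the layers are obtained from the sets $\pi_0(D_S)$ by identifying each element with its image in $\pi_0(D_{S'})$ whenever $S'\subseteq S$ has the same rank; the other maps give the order.
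In particular the poset determines the arithmetic semimatroid.

\begin{defi}
Let $K=\sum_{S\in\Delta}(\ker N\cap\Z^S)$ be the group generated by the relations among divisors with a common point. We set
\[m=|\tors(\Gamma/\Gamma_{[l]})|,\qquad t=|\tors(\Z^l/K)|.\]
\end{defi}
If $\A$ is central, then $K=\ker N$ and $t=1$. If $\A$ is unimodular, then $m=1$.
Both integers depend only on the arithmetic semimatroid, by Lemma~\ref{lem:matrix} below.

\subsection{The main results}
All coefficient rings are commutative.

\begin{thm}\label{thm:ring}
Let $\A$ and $\A'$ be elliptic arrangements in $E^n$ with isomorphic posets of layers.
If $mt$ is invertible in $R$, then $H^\bullet(M(\A);R)$ and $H^\bullet(M(\A');R)$ are isomorphic graded $R$-algebras.
\end{thm}

\begin{thm}\label{thm:groups}
Let $\A$ and $\A'$ be elliptic arrangements in $E^n$ with the same arithmetic semimatroid.
If $m$ is invertible in $R$, then $H^\bullet(M(\A);R)$ and $H^\bullet(M(\A');R)$ are isomorphic graded $R$-modules.
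Moreover, the two complements have the same mixed Hodge numbers.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $p$ be a prime.
\begin{enumerate}
\item There are two unimodular arrangements in $E^2$, with isomorphic posets of layers and $t=p^2$, whose cohomology algebras are not isomorphic over any ring in which $p$ is not invertible.
\item There are two central arrangements in $E^3$, with isomorphic posets of layers, for which the $p$-primary torsion subgroups of $H^2(M(\A);\Z)$ have different orders.
\item If $p\ge7$, there are two central arrangements in $E^4$, with isomorphic posets of layers and $m=p$, whose first Betti numbers over $\F_p$ differ.
\item There are two central arrangements in $E^8$ with the same arithmetic matroid and non-isomorphic rational cohomology algebras.
\end{enumerate}
\end{thm}

Parts (1) and (4) are elliptic counterparts of the two toric examples of \cite{Pag18b}, although the constructions are different.

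\begin{cor}\label{cor:all}
The poset of layers and $n$ determine the algebra $H^\bullet(M(\A);R)$ of every elliptic arrangement if and only if $R$ is a $\Q$-algebra.
The poset determines the integral cohomology algebra of every arrangement in $E^n$ if and only if $n\le1$, and the integral cohomology groups if and only if $n\le2$.
\end{cor}

\subsection{The defining matrix}
An arrangement of rank $r$ has complement $M(\A^{\rm ess})\times E^{n-r}$, where $\A^{\rm ess}$ is essential and has the same $\Lay$, $c$, $m$ and $t$.
By the K\"unneth theorem it suffices to prove Theorems~\ref{thm:ring} and~\ref{thm:groups} for essential arrangements.
We assume essentiality until the end of Section~\ref{sec:ring}.

The next lemma is a form of the uniqueness results of \cite{Len19,Pag17}; see also \cite[Lemma 1.4]{Pag18a}.

\begin{lemma}\label{lem:matrix}
Suppose that $\A$ and $\A'$ have the same arithmetic semimatroid.
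After changing the signs of some equations, $N'=gN$ for some $g\in\operatorname{GL}(n;\Q)$.
The two arrangements have the same $m$ and the same $t$.
\end{lemma}

\begin{proof}
For a basis $I$ we have $c(I)=\det(N_I)^2$.
So the maximal minors of $N$ and $N'$ agree up to sign, and $m$ is their greatest common divisor.
Using the same basis for both, bring the matrices to the forms $(1\,|\,a_{ij})$ and $(1\,|\,a'_{ij})$ by rational row operations.
All minors of $(a_{ij})$ and $(a'_{ij})$ agree up to sign.
In particular $a'_{ij}=\epsilon_{ij}a_{ij}$, where the $\epsilon_{ij}$ are signs on the edges of the bipartite graph of non-zero entries.

A chordless cycle of this graph gives a minor with exactly two non-zero terms, equal to $u+v$ for the first matrix and to $\epsilon u+\epsilon'v$ for the second.
Equality of the absolute values forces $\epsilon\epsilon'=1$, so the product of the signs along the cycle is $1$.
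Chordless cycles generate the cycle space, hence $\epsilon_{ij}=\epsilon_i\epsilon_j$ for suitable signs on the vertices.
Changing the signs of the columns accordingly gives $N'=gN$.
Then $\ker N=\ker N'$, so $K$ and $t$ agree as well.
\end{proof}

In this situation we identify $\Gamma_{[l]}$ with $\Gamma'_{[l]}$ by $\chi_i\mapsto\chi'_i$, and we put $\bar T=\Hom(\Gamma_{[l]},E)$.
Both $T$ and $T'$ map to $\bar T$ by isogenies of degree $m^2$.
The lattices $\Lambda=\pi_1(T)$ and $\Lambda'=\pi_1(T')$ have index $m^2$ in $\bar\Lambda=\pi_1(\bar T)$.

\section{The cohomology groups}\label{sec:groups}

Let $L$ be the lattice of flats of the matroid $([l],\rk)$, and let $\cl(S)\in L$ be the closure of $S$.
For $F\in L$ put $\Lambda_F=\pi_1(T_F)\subseteq\Lambda$.

\subsection{Pure complexes}
Let $A$ be a local ring. Suppose given non-zero quotient rings $A_F$ of $A$, for $F\in L$, such that $A\to A_G$ factors through $A_F$ whenever $G\le F$.

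\begin{defi}
A \emph{pure complex} is a chain complex of $A$-modules $B=\bigoplus_{F\in L}B_F$ such that, for every $F$:
\begin{enumerate}
\item $B_F$ is a free $A_F$-module of finite rank, placed in degree $\rk F$;
\item $B_{\le F}=\bigoplus_{G\le F}B_G$ is a subcomplex with no homology outside degree $\rk F$.
\end{enumerate}
\end{defi}

This notion and the next lemma are modelled on the pure sheaves of combinatorial intersection cohomology \cite{BBFK02,BP09}.

\begin{lemma}\label{lem:pure}
Let $B$ and $B'$ be pure complexes such that $B_F$ and $B'_F$ have the same rank for all $F$.
Then there is an isomorphism of complexes $B\to B'$ that maps each $B_F$ onto $B'_F$.
\end{lemma}

\begin{proof}
Suppose that the isomorphism $\varphi$ has been defined in degrees less than $q$, and let $\rk F=q$.
The $(q-1)$-cycles of $B_{\le F}$ form an $A_F$-module $Z$, which $\varphi$ identifies with the corresponding module $Z'$.
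By purity the differentials $B_F\to Z$ and $B'_F\to Z'$ are onto.

Choose a minimal system of generators $z_1,\dots,z_k$ of $Z$.
Lifts of the $z_j$ to $B_F$ are independent modulo the maximal ideal, so they extend to a basis.
After subtracting combinations of the lifts, the remaining basis vectors map to zero.
Construct a basis of $B'_F$ in the same way from the $\varphi(z_j)$.
The two bases have the same size, and matching them extends $\varphi$ to $B_F$.
\end{proof}

\subsection{The periodic arrangement}
Let $V\simeq\CC^n$ be the universal cover of $T$.
The divisors lift to a locally finite arrangement $\hat\A$ of affine hyperplanes, with union $\hat D$.
Its Orlik--Solomon complex has the following properties. Property (2) is closely related to the abelian duality of \cite{DSY16}.

\begin{prop}\label{prop:periodic}
There is a complex $\hat B=\bigoplus_{F\in L}\hat B_F$ of $\Z[\Lambda]$-modules such that:
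\begin{enumerate}
\item $\hat B_F$ lies in degree $\rk F$ and is free over $\Z[\Lambda/\Lambda_F]$ of rank
\[b_F=\sum_{\cl(S)=F}(-1)^{|S|-\rk F}c(S);\]
\item $\hat B_{\le F}$ is a subcomplex with no homology outside degree $\rk F$;
\item $H^k(M(\A);R)\simeq\Tor^{\Z[\Lambda]}_{2n-k}(R,\hat B)$ for every ring $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the augmented chain complex of the nerve of $\hat\A$.
It has a generator $e_\sigma$ of degree $|\sigma|$ for each $\sigma\subseteq\hat\A$ with non-empty intersection, including $\sigma=\emptyset$.
Distinct lifts of a divisor are disjoint, so $\sigma$ projects bijectively onto some $S\in\Delta$, and we order it accordingly.
The Mayer--Vietoris complex $\bigoplus_\sigma C_\bullet(\bigcap\sigma)$ maps to $C$ and to $C_\bullet(V,\hat D)$ by $\Lambda$-equivariant quasi-isomorphisms.
The complex $C_\bullet(V,\hat D)$ is free over $\Z[\Lambda]$, with coinvariants $C_\bullet(T,D)$.
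Poincar\'e--Lefschetz duality now gives
\[H^k(M(\A);R)\simeq H_{2n-k}(T,D;R)\simeq\Tor^{\Z[\Lambda]}_{2n-k}(R,C).\]

For an intersection $X$ of $\hat\A$, let $C_X$ be the subquotient of $C$ spanned by the $e_\sigma$ with $\bigcap\sigma=X$. It vanishes in degrees below $\codim X$.
Folkman \cite{Fol66} proved that the non-spanning sets of atoms of a geometric lattice of rank $q$ form a complex whose reduced homology is free and concentrated in degree $q-2$.
Hence the homology of $C_X$ is a free abelian group $\hat B_X$ in degree $\codim X$.

Let $\hat B$ be the quotient of $C$ by all $e_\sigma$ and $\partial e_\sigma$ with $\sigma$ dependent.
An independent facet of a dependent set $\sigma$ has the same intersection as $\sigma$, so $\hat B=\bigoplus_X\hat B_X$.
Filtering by $\codim X$, we see that $C\to\hat B$ is a quasi-isomorphism. This proves (3).

Let $\hat B_F$ be the sum of the $\hat B_X$ with $X$ parallel to the tangent space of $T_F$.
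The group $\Lambda_F$ fixes every hyperplane containing such an $X$, and $\Lambda/\Lambda_F$ permutes these $X$ freely.
So $\hat B_F$ is free over $\Z[\Lambda/\Lambda_F]$.
The sets $\sigma$ lying over $S$ form $c(S)$ orbits, and taking Euler characteristics gives (1).

The subcomplex $\hat B_{\le F}$ is the complex attached to the subarrangement $\{D_i\}_{i\in F}$.
By a direct limit, (2) follows from a standard fact: if $\mathcal H$ is a finite affine arrangement of rank $r$, then $H_k(V,\bigcup\mathcal H)=0$ for $k\ne r$.
We recall the proof, by induction on $|\mathcal H|$, the empty case being clear.
Let $H\in\mathcal H$ and $\mathcal H'=\mathcal H\setminus\{H\}$.
If $\mathcal H'$ has rank $r-1$, then $\bigcup\mathcal H$ deformation retracts onto $H$ along a direction parallel to all members of $\mathcal H'$, and all the groups vanish.
Otherwise we use the exact sequence
\[\textstyle H_k(V,\bigcup\mathcal H')\to H_k(V,\bigcup\mathcal H)\to H_{k-1}(H,H\cap\bigcup\mathcal H'),\]
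where the arrangement induced on $H$ has rank $r-1$.
\end{proof}

Properties (2) and (3) recover the known vanishing \cite{DSY16}, \cite[Theorem 1.7]{Pag18a}:
\begin{equation}\label{eq:vanish}
H^k(M(\A);R)=0\quad\text{for }k>n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:groups}, first part]
Let $p$ be a prime not dividing $m$.
Let $A$ be the completion of $\Z[\Lambda]$ at the maximal ideal generated by $p$ and the augmentation ideal.
It is the completed group ring $\Z_p[[\Lambda\otimes\Z_p]]$, and it is local and flat over $\Z[\Lambda]$. Put
\[A_F=A\otimes_{\Z[\Lambda]}\Z[\Lambda/\Lambda_F]=\Z_p[[(\Lambda/\Lambda_F)\otimes\Z_p]].\]
By Proposition~\ref{prop:periodic} and flatness, $B=A\otimes_{\Z[\Lambda]}\hat B$ is a pure complex with ranks $b_F$, and
\[H^k(M(\A);\Z_p)\simeq\Tor^A_{2n-k}(\Z_p,B).\]
Since $p\nmid m$, we have $\Lambda\otimes\Z_p=\bar\Lambda\otimes\Z_p=\Lambda'\otimes\Z_p$.
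The submodule $\Lambda_F\otimes\Z_p$ is cut out by the $\chi_i$ with $i\in F$.
So $\A$ and $\A'$ give the same rings $A$ and $A_F$, and they give the same ranks $b_F$.
By Lemma~\ref{lem:pure} their cohomology modules over $\Z_p$ are isomorphic.

Thus in each degree the two integral cohomology groups have the same rank, and the same $p$-primary torsion for every $p\nmid m$.
The universal coefficient theorem gives the statement for $R$.
\end{proof}

\begin{remark}
If $N=N'$, the proof works at every prime.
So the integral cohomology groups depend on the points $Q_i$ only through the complex $\Delta$.
\end{remark}

\subsection{Hodge numbers}
Now take $A=A_F=\Q$. For a complex $B=\bigoplus_FB_F$ in which every $B_{\le F}$ is a subcomplex, put
\[\mathcal E(B)=\bigoplus_{F\in L}\bigoplus_{j\ge0}H_j(T_F;\Q)(-n)\otimes B_F.\]
The summand $(F,j)$ has weight $2n-j$ and is placed in cohomological degree $2n-j-\rk F$.
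The differential is induced by that of $B$ and by the inclusions $T_F\subseteq T_G$ for $G\le F$.

The coinvariants $B(\A)=\Q\otimes_{\Z[\Lambda]}\hat B$ are the sum, over all layers, of the top degree parts of the local Orlik--Solomon algebras, with the usual boundary map.
Poincar\'e duality on the layers turns Gysin maps into push-forwards.
So the theorem of Bibby \cite[Theorem 3.3]{Bib16} and Dupont \cite[Theorem 1.2]{Dup15} gives an isomorphism of graded Hodge structures
\begin{equation}\label{eq:BD}
\gr^WH^\bullet(M(\A);\Q)\simeq H^\bullet(\mathcal E(B(\A))).
\end{equation}

For $F\in L$ let $O^F=\bigoplus_{G\ge F}O^F_G$ be the rational Orlik--Solomon algebra of the lattice $L_{\ge F}$, with its boundary map and with $O^F_G$ in degree $\rk G$.
Put $\mathcal H_F=H^\bullet(\mathcal E(O^F))$.
Since $H_j(T_G;\Q)=\bigwedge^j(\Lambda_G\otimes\Q)$, for fixed $E$ this depends only on the vectors $\chi_i\in\Gamma\otimes\Q$.

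\begin{thm}\label{thm:decomp}
The integers $e_F=\sum_{S\subseteq F}(-1)^{|S|-\rk F}c(S)$ are non-negative, and there is an isomorphism of graded Hodge structures
\[\gr^WH^\bullet(M(\A);\Q)\simeq\bigoplus_{F\in L}\mathcal H_F^{\oplus e_F}.\]
\end{thm}

\begin{proof}
We first show that $B(\A)$ is pure; this is a form of the rational Cohen--Macaulay property of posets of layers \cite{DD21}.
Let $r=\rk F$, and let $M_F\subseteq E^r$ be the complement of the essentialization of $\{D_i\}_{i\in F}$.
The part $j=0$ of \eqref{eq:BD} for $M_F$ reads
\[H_q(B(\A)_{\le F})\simeq\gr^W_{2r}H^{2r-q}(M_F;\Q).\]
By \eqref{eq:vanish} this is zero for $q<r$.
So $B(\A)$ is pure, and the remaining homology of $B(\A)_{\le F}$ has dimension $\sum_{G\le F}(-1)^{r-\rk G}b_G=e_F$.

The complex $O^F_{\le G}$ is zero if $G\not\ge F$, equals $\Q$ if $G=F$, and is acyclic if $G>F$ (see \cite[Section 3.1]{OT92}).
Hence $B'=\bigoplus_F(O^F)^{\oplus e_F}$ is pure, and $B'_{\le G}$ has the same Euler characteristic as $B(\A)_{\le G}$ for every $G$.
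By induction on $G$ we get $\dim B'_G=b_G$.
Lemma~\ref{lem:pure} and \eqref{eq:BD} complete the proof.
\end{proof}

The second part of Theorem~\ref{thm:groups} follows from Theorem~\ref{thm:decomp} and Lemma~\ref{lem:matrix}.

\begin{remark}
Conversely, the Betti numbers of all subarrangements determine the arithmetic semimatroid.
The essentialization of $\{D_i\}_{i\in S}$ has Euler characteristic $\sum(-1)^{|S'|}c(S')$, the sum being over the $S'\subseteq S$ with $\rk S'=\rk S$.
Up to sign this is the rank of the top term of its complex $\hat B$, so it is not zero.
Hence the Poincar\'e polynomial of $\{D_i\}_{i\in S}$ vanishes at $-1$ to order exactly $2(n-\rk S)$.
It therefore determines $\rk S$ and the sum above, and $c(S)$ follows by induction.
\end{remark}

\section{The cohomology algebra}\label{sec:ring}

In this section homology has coefficients in $R$.

\subsection{A model for the product}
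A \emph{diagram} $X$ on a simplicial complex consists of a space $X_S$ for each face $S$, including the empty one, and of compatible maps $X_S\to X_{S'}$ for $S'\subseteq S$.
We write $H_\bullet(X)$ for the homology of the Mayer--Vietoris total complex $\bigoplus_SC_{\bullet-|S|}(X_S;R)$.
The finite filtration by $|S|$ gives two facts.
\begin{enumerate}
\item[(D1)] A map of diagrams that is an isomorphism on each $H_\bullet(X_S)$ is an isomorphism on $H_\bullet(X)$.
\item[(D2)] If all $X_S$ are, compatibly, fibre bundles over a manifold, then the homology modules of the fibre diagrams form a local system. A loop that acts trivially on the homology of the fibre of each $X_S$ acts unipotently on this local system.
\end{enumerate}

Call a pair $(S,S')\in\Delta\times\Delta$ \emph{transverse} if $T_S+T_{S'}=T$, or equivalently if $\rk(S\cup S')=\rk S+\rk S'$.
In that case $S\cap S'=\emptyset$ and $S\cup S'\in\Delta$.
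The transverse pairs form a subcomplex $\Delta^\pitchfork$ of the join $\Delta*\Delta$.

We intersect cycles after a generic displacement, in the spirit of \cite{FS97,LS01}.
Let $X$ be a diagram on $\Delta$ with compatible maps $X_S\to T$.
Assume that $X_S$ has finitely many components, each mapped homeomorphically onto a coset of $T_S$.
Everything below applies equally to $\bar T$ and its subtori $\bar T_S$.

Let $\delta\colon X_S\times X_{S'}\to T$ be the difference of the two images.
It is a fibre bundle for a transverse pair.
For the other pairs, the images of $\delta$ make up a proper closed subvariety $\Sigma\subset T$.
For $U\subseteq T$ let $X^U$ be the diagram on $\Delta^\pitchfork$ given by $\delta^{-1}(U)$.
By (D2), $v\mapsto H_\bullet(X^v)$ is a local system on $T$.

Let $v\notin\Sigma$, let $U$ be an open ball containing $v$, and let $u\in H^{2n}(U,U\setminus v)$ be the orientation class.
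The chains of $X\times X$ relative to the complement of $\delta^{-1}(v)$ vanish at the non-transverse pairs.
So excision and the cap product with a cocycle representing $u$ give maps
\[H_\bullet(X\times X)\to H_\bullet(X^U,X^{U\setminus v})\xrightarrow{\delta^*u\,\frown}H_{\bullet-2n}(X^U)\simeq H_{\bullet-2n}(X^v).\]
For $a,b\in H_\bullet(X)$ we denote the image of $a\times b$ by $a\cdot_vb$.
Replacing $v$ by a small closed ball shows that $v\mapsto a\cdot_vb$ is a flat section on $T\setminus\Sigma$.
This open set is connected and its fundamental group surjects onto $\pi_1(T)$.
Hence the section extends uniquely to a flat section on $T$, and $a\cdot_vb$ is defined for all $v$.

Suppose in addition that $X_S\subseteq T$ and that $X_S\cap X_{S'}=X_{S\cup S'}$ for transverse pairs.
Then $X^0_{S,S'}=X_{S\cup S'}$.
Let $\mu$ be the chain map that sends the summand $(S,S')$ to the summand $S\cup S'$ with the sign of the shuffle, and define
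\[a*b=\mu_*(a\cdot_0b)\in H_\bullet(X).\]

\begin{lemma}\label{lem:cup}
For $X_S=D_S$ there are isomorphisms $H^k(M(\A);R)\simeq H_{2n-k}(X)$ which carry the cup product to $*$, up to signs that depend only on the degrees.
\end{lemma}

\begin{proof}
Projection onto the summand $S=\emptyset$ gives the Mayer--Vietoris isomorphism $\varepsilon\colon H_\bullet(X)\to H_\bullet(T,D)$, which we compose with duality.
Let $\varepsilon a$ and $\varepsilon b$ be dual to $\alpha$ and $\beta$.
Choose an open regular neighbourhood $O$ of $D$, a ball $U\ni0$ with $D+U\subseteq O$, and a point $v\in U\setminus\Sigma$.

The first projection $\pr$ maps $X^U_{S,S'}$ into $O$ unless $S=S'=\emptyset$.
So it induces a map $H_\bullet(X^U)\to H_\bullet(T,O)\simeq H_\bullet(T,D)$, whose restriction to $H_\bullet(X^0)$ is $\varepsilon\mu_*$.
The classes $a\cdot_0b$ and $a\cdot_vb$ agree in $H_\bullet(X^U)$. Therefore
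\[\varepsilon(a*b)=\pr_*\bigl(\delta^*u\frown(\varepsilon a\times\varepsilon b)\bigr)\quad\text{in }H_\bullet(T,O).\]
Now $\varepsilon a\times\varepsilon b$ is dual to $\pm\,\alpha\times\beta$, and $\delta^*u$ is the Thom class of the submanifold $\{(x,x-v)\}$ of $T\times T$.
So the right side is dual, up to sign, to the pull-back of $\alpha\times\beta$ along
\[T\setminus O\to M(\A)\times M(\A),\qquad x\mapsto(x,x-v).\]
Moving $v$ to $0$ inside $U$ deforms this map into the diagonal, and the pull-back is $\alpha\smile\beta$.
\end{proof}

\subsection{Splitting the poset of layers}
Let $\mathcal Q=\Hom(\Z^l/K,E)\subseteq E^l$. This group contains $(Q_1,\dots,Q_l)$.
For $q\in\mathcal Q$ define a diagram on the fixed complex $\Delta$ by
\[X(q)_S=\{x\in T\mid\chi_i(x)=q_i\text{ for }i\in S\}.\]
These spaces are non-empty, because $q$ defines a homomorphism $\Gamma_S\to E$ and $E$ is divisible.
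For special $q$ further intersections may be non-empty, but we do not add them to the diagram.

\begin{lemma}\label{lem:deform}
There is $q\in\mathcal Q$ with $tq=0$ such that $X=X(q)$ and the diagram $(D_S)_{S\in\Delta}$ have isomorphic algebras $(H_\bullet,*)$ and isomorphic functors $\pi_0$.
\end{lemma}

\begin{proof}
The group $\mathcal Q$ is the product of a power of $E$ and a finite group killed by $t$.
So each component contains a point killed by $t$, and it suffices to show that the algebra and the functor are locally constant in $q$.

The spaces $X(q)_S$ are the fibres of a surjection of compact Lie groups onto $\mathcal Q$, which is a fibre bundle. This settles $\pi_0$.
Over a small ball in $\mathcal Q$ we can use the same $U\ni0$ and the same $v$ for all $q$.
The maps defining $*$ then make sense for the total spaces over the ball, with fibre products in place of products, and they commute with the inclusions of the fibres.
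By (D1) these inclusions are isomorphisms on the homology of $X$, $X\times X$, $X^U$ and $X^0$.
\end{proof}

From now on $X$ is the diagram of Lemma~\ref{lem:deform}, and $\nu=mt$.
A torsion abelian group is naturally the product of its \emph{$\nu$-part}, whose elements are killed by powers of $\nu$, and its prime-to-$\nu$ part.
The set $\pi_0(X_S)\subseteq T/T_S$ consists of torsion points, and each $q_i$ lies in the $\nu$-part of the torsion of $E$.
Hence, naturally in $S\in\Delta$,
\begin{equation}\label{eq:split}
\pi_0(X_S)=\pi_S\times\pi^\circ_S.
\end{equation}
Here $\pi_S$ is the set of solutions of $\chi_i=q_i$ $(i\in S)$ in the $\nu$-part, and $\pi^\circ_S$ is the group of solutions of $\chi_i=0$ $(i\in S)$ in the prime-to-$\nu$ part.

The isogeny $T/T_S\to\bar T/\bar T_S$ has degree dividing $m^2$, so it is bijective on prime-to-$\nu$ torsion.
We may thus regard $\pi^\circ_S$ as a subgroup of $\bar T/\bar T_S$, defined in terms of $\bar T$ alone.
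Let $G_S\subseteq\bar T$ be its preimage.

An isomorphism of posets need not respect \eqref{eq:split}.
We get around this with the counting argument of Lov\'asz \cite{Lov67}.

\begin{lemma}\label{lem:cancel}
If $\Lay(\A)\simeq\Lay(\A')$, then the functors $\pi$ and $\pi'$ are isomorphic.
\end{lemma}

\begin{proof}
Number the divisors compatibly and apply Lemma~\ref{lem:matrix}. Then $\pi\times\pi^\circ\simeq\pi'\times\pi^\circ$.
Let $Z$ be any diagram of finite sets on $\Delta$.
The set $\Hom(Z,\pi^\circ)$ contains the zero map, so we may divide by its cardinality and obtain $|\Hom(Z,\pi)|=|\Hom(Z,\pi')|$.
Every morphism factors uniquely as a quotient map followed by an injection.
By induction on $\sum_S|Z_S|$, the numbers of injections $Z\to\pi$ and $Z\to\pi'$ are equal.
Taking $Z=\pi$ and $Z=\pi'$ gives injections in both directions, which are bijections since the sets are finite.
\end{proof}

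\subsection{The combinatorial model}
Assume that $\nu$ is invertible in $R$. Our model is the diagram
\[Y_S=\pi_S\times G_S\]
over $\bar T$. Choose $k\ge0$ and an integer $d\ge1$ prime to $\nu$ with the following properties, for every $S\in\Delta$: the integer $\nu^k$ kills the elements of $\pi_S$, and $d\nu^k$ kills the group of components of $\bigcap_{i\in S}\ker\chi_i\subseteq\bar T$.
Let $h$ be multiplication by $\nu^k$ on $\bar T$.
Let $f$ be the isogeny $T\to\bar T$ followed by $h$. Its degree $\kappa=m^2\nu^{2nk}$ is invertible in $R$.

Let $g\colon X_S\to Y_S$ be the projection to $\pi_S$ in the first factor and $f$ in the second.
It is bijective on components, and on each component it is a covering of tori of degree dividing $\kappa$.
By (D1), $g_*\colon H_\bullet(X)\to H_\bullet(Y)$ is an isomorphism.
For the same reason $h$, acting on the factor $G_S$, induces an automorphism $h_*$ of $H_\bullet(Y)$.

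Let $(S,S')$ be transverse.
The map $T/T_{S\cup S'}\to T/T_S\times T/T_{S'}$ is an isogeny with kernel $\pi_0(T_S\cap T_{S'})$.
So $\pi_{S\cup S'}\to\pi_S\times\pi_{S'}$ is onto, and its fibres are the orbits of the $\nu$-part of this kernel.
Write $\lambda\in\Lambda$ as $w-w'$, with $w$ tangent to $T_S$ and $w'$ tangent to $T_{S'}$.
The monodromy of $\delta$ along $\lambda$ is translation by $w$.
The map $\lambda\mapsto[w]$ is a surjection $\Lambda\to\pi_0(T_S\cap T_{S'})$, natural in the pair.

Let $\alpha_\lambda$ be the automorphism of the diagram $(S,S')\mapsto\pi_{S\cup S'}$ given by the $\nu$-part of this translation.
The $\alpha_\lambda$ form a finite group whose order divides a power of $\nu$, and its orbits are the fibres above.
Hence the map
\[\av\colon R[\pi_S\times\pi_{S'}]\to R[\pi_{S\cup S'}],\]
which sends a point to the average of its fibre, is well defined and natural in the pair.
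It depends only on the functor $\pi$.

We have $Y^0_{S,S'}=\pi_S\times\pi_{S'}\times(G_S\cap G_{S'})$, and $h$ restricts to a map $h'\colon G_S\cap G_{S'}\to G_{S\cup S'}$. Put
\[\Psi=\mu_*\circ h'_*\circ\av\colon H_\bullet(Y^0)\to H_\bullet(Y).\]

\begin{prop}\label{prop:formula}
For all $a,b\in H_\bullet(X)$,
\[g_*(a*b)=\kappa^{-1}\,h_*^{-1}\,\Psi(g_*a\cdot_0g_*b).\]
\end{prop}

\begin{proof}
We use the following observation twice.
\begin{enumerate}
\item[(U)] If $\beta$ is unipotent, $s\ge1$ is invertible in $R$, and $\beta^sy=y$, then $\beta y=y$.
\end{enumerate}
It holds because $1+\beta+\dots+\beta^{s-1}$ is $s$ plus a nilpotent operator.

Let $\Phi$ be a diagram of finite sets on $\Delta^\pitchfork$.
For $\lambda\in\bar\Lambda$, let $\beta_\lambda$ be the monodromy of the local system $z\mapsto H_\bullet(\Phi\times G^z)$ on $\bar T$.
On each $G^0_{S,S'}=G_S\cap G_{S'}$ the monodromy is a translation, whose class in the group of components is additive in $\lambda$.
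By (D2), $\beta_\lambda$ is unipotent for $\lambda\in d\nu^k\bar\Lambda$.
Finally, put
\[\theta=(g\times g)_*(a\cdot_0b)\in H_\bullet(Y^0).\]

\emph{Step 1: $\Psi(\theta)=h_*g_*(a*b)$.}
The space $X^v_{S,S'}$ is a torsor under $\tilde D_{S\cup S'}$.
Let $\Pi^v_{S,S'}$ be the quotient of its set of components by $\pi^\circ_{S\cup S'}$.
Then $\Pi^0_{S,S'}=\pi_{S\cup S'}$, and the monodromy of $\Pi^v$ is $\alpha$.
The projection and $f\times f$ give a map of bundles of diagrams $X^v\to\Pi^v\times G^{f(v)}$ over $T$.
Let $\tilde\theta\in H_\bullet(\Pi^0\times G^0)$ be the image of $a\cdot_0b$.

As the value of a global flat section, $\tilde\theta$ is fixed by $\alpha_\lambda\beta_{f(\lambda)}$ for every $\lambda\in\Lambda$, and the two factors commute.
Let $\lambda\in d\Lambda$ and let $s$ be the order of $\alpha_\lambda$.
Then $\beta_{f(\lambda)}$ is unipotent and its $s$-th power fixes $\tilde\theta$.
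By (U) it fixes $\tilde\theta$, and therefore so does $\alpha_\lambda$.
Since $d$ is prime to $\nu$, these $\alpha_\lambda$ exhaust the group $\alpha(\Lambda)$.
So $\tilde\theta$ equals its average over this group, which is $\av(\theta)$.
Hence $\Psi(\theta)=\mu_*h'_*\tilde\theta=h_*g_*(a*b)$.

\emph{Step 2: $h_*(g_*a\cdot_0g_*b)=\kappa\,h_*\theta$ in $H_\bullet(Y^0)$.}
We have $\delta\circ(g\times g)=f\circ\delta$, and $f$ pulls back the orientation class at $z$ to the sum of the orientation classes at its preimages.
By naturality of the cap product,
\[g_*a\cdot_zg_*b=\sum_{f(v)=z}(g\times g)_*(a\cdot_vb)\]
for generic $z$. Both sides are flat sections, so the equality also holds at $z=0$.

Each $v\in\ker f\simeq\bar\Lambda/f(\Lambda)$ is the endpoint of the lift, starting at $0$, of a loop $\lambda\in\bar\Lambda$.
We can take $\lambda\in d\bar\Lambda$, because $d$ is prime to $\kappa$.
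The summand indexed by $v$ is then $\beta_\lambda\theta$, and $\beta_\lambda^\kappa\theta=\theta$ because $\kappa\lambda\in f(\Lambda)$.
The map $h$ sends $Y^z$ to $Y^{h(z)}$, so $h_*\beta_\lambda=\beta_{\nu^k\lambda}h_*$.
Since $\beta_{\nu^k\lambda}$ is unipotent, (U) gives $h_*\beta_\lambda\theta=h_*\theta$.
Summing over the $\kappa$ points $v$ proves the claim.

The map $\Psi$ commutes with $h_*$, so the two steps give
\[h_*\Psi(g_*a\cdot_0g_*b)=\kappa\,h_*^2\,g_*(a*b).\]
Since $\kappa$ and $h_*$ are invertible on $H_\bullet(Y)$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
By Lemma~\ref{lem:matrix} the two arrangements share $\Delta$, $\bar T$, $m$, $\nu$ and the groups $G_S$.
Choose $k$ and $d$ that work for both.
By Lemma~\ref{lem:cancel} there is an isomorphism $\pi\simeq\pi'$, and hence an isomorphism $Y\simeq Y'$ of diagrams over $\bar T$.
It is compatible with $\cdot_0$, $h$ and $\Psi$.
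By Proposition~\ref{prop:formula} the composite
\[H_\bullet(X)\simeq H_\bullet(Y)\simeq H_\bullet(Y')\simeq H_\bullet(X')\]
preserves $*$. Lemmas~\ref{lem:cup} and~\ref{lem:deform} complete the proof.
\end{proof}

\section{Sharpness}\label{sec:ex}

\subsection{The first homology group}
The following lemma is standard. Let $N^{(2)}\subseteq\Z^l$ be the subgroup generated by the entrywise products of two rows of $N$, not necessarily distinct.

\begin{lemma}\label{lem:H1}
We have $H_1(M(\A);\Z)\simeq\Z^{2n}\oplus\Z^l/N^{(2)}$.
The torsion of this group is isomorphic to the torsion of $H^2(M(\A);\Z)$.
\end{lemma}

\begin{proof}
Since $H_j(T,M(\A))\simeq H^{2n-j}(D)$, there is an exact sequence
\[H_2(T)\to\Z^l\to H_1(M(\A))\to H_1(T)\to0,\]
whose first map evaluates the classes $[D_i]$.
In the standard basis $x_a,y_a$ of $H^1(E^n)$ we have $[D_i]=\sum_{a,b}N_{ai}N_{bi}\,x_ay_b$, so the image of that map is $N^{(2)}$.
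The last statement is the universal coefficient theorem.
\end{proof}

\subsection{A unimodular example}
We prove Theorem~\ref{thm:sharp}(1). In this subsection the coefficients are integers.
On $E^2$ consider the characters
\[\chi^1=P_1,\qquad\chi^2=P_2,\qquad\chi^3=-P_1-P_2,\]
with upper indices read modulo $3$.
Let $\A$ consist of the curves $\chi^j=z$ for $z\in Z^j$, where the $Z^j\subset E$ are non-empty finite sets.
This arrangement is unimodular.
Write $M=M(\A)$, and let $Q\colon\Z^l/K\to E$ be the map $y\mapsto\sum_iy_iQ_i$.

\begin{lemma}\label{lem:indec}
The cohomology of $M$ is free, and
\[H^2(M)\big/\bigl(H^1(M)\cdot H^1(M)\bigr)\simeq\{(y,z)\in(\ker N/K)\times\CC\mid z\bmod\Lambda_E=Q(y)\}.\]
\end{lemma}

\begin{proof}
The group $N^{(2)}$ is generated by the indicator vectors of the three families.
So freeness follows from Lemma~\ref{lem:H1} and \eqref{eq:vanish}.

Let $D^j$ be the union of the $j$-th family.
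Curves from the three families have independent classes in $H^2(T)$, so the residues of a class in $H^1(M)$ add up to zero on each family.
Hence $H^1(M)$ is generated by the pull-backs of the groups $H^1(E\setminus Z^j)$.
The complement of $D^j\cup D^{j+1}$ is $(E\setminus Z^j)\times(E\setminus Z^{j+1})$.
By the K\"unneth theorem and duality, $H^1(M)\cdot H^1(M)$ is the sum of the images of the three groups $H_2(T,D^j\cup D^{j+1})$ in $H_2(T,D)$.
This sum contains the image of $H_2(T)$.
So the quotient in the statement is $\mathcal Z/\mathcal Z'$, where $\mathcal Z=\ker(H_1(D)\to H_1(T))$ and $\mathcal Z'$ is generated by the classes in $\mathcal Z$ supported on two families.

Triangulate $D$ with the intersection points among the vertices.
Write a $1$-cycle as $\gamma=\gamma^1+\gamma^2+\gamma^3$ with $\gamma^j$ in $D^j$, and put $z_j=\int_{\gamma^j}d\chi^{j+1}\in\CC$.
Then $\int_\gamma d\chi^j=z_{j-1}-z_{j+1}$.
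So $\gamma$ lies in $\mathcal Z$ exactly when $z_1=z_2=z_3$; we call this common value $z$.

We can write $\partial\gamma^j=\xi^j-\xi^{j-1}$, where $\xi^j$ is a $0$-chain on $D^j\cap D^{j+1}$.
The $\xi^j$ are unique up to adding the same combination of triple points to all three.
On a curve $D_i$ of the $j$-th family, $\xi^j$ and $\xi^{j-1}$ have the same degree $y_i$.
The sum of the $y_i$ is the same on each family, so $y\in\ker N$, and $y$ is well defined modulo $K$.
In $E$ we have
\[z_1=\chi^2(\xi^1-\xi^3)=\chi^2(\xi^1)+\chi^1(\xi^3)+\chi^3(\xi^3)=Q(y),\]
and likewise for $z_2$ and $z_3$. This defines a map $\gamma\mapsto(y,z)$ from $\mathcal Z$ to the group in the statement.

The map is onto.
Given $y\in\ker N$, choose chains $\xi^j$ with the prescribed degrees, that is, integer matrices with given row and column sums.
Then choose chains $\gamma^j$ with the required boundaries.
Adding loops in one curve of each family changes the $z_j$ by arbitrary elements of $\Lambda_E$.

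The map kills $\mathcal Z'$: if $\gamma^3=0$, say, then $z=0$ and we can take $\xi^2=\xi^3=0$.
Conversely, suppose that $\gamma$ maps to zero, and choose the $\xi^j$ so that all $y_i$ vanish.
Each $\xi^j$ then bounds both in $D^j$ and in $D^{j+1}$.
The difference of two bounding chains is a cycle in $D^j\cup D^{j+1}$, and after adding loops it has $z_j=z_{j+1}=0$, so it lies in $\mathcal Z'$.
Subtracting these three cycles, we may assume that each $\gamma^j$ is closed and has $z_j=0$.
Then each $\gamma^j$ lies in $\mathcal Z'$.
\end{proof}

\begin{example}\label{ex:uni}
Let $C_1,C_2\subset E$ be subgroups of order $p$.
Choose $a^1,a^2,a^3\in E\setminus E[p]$ with sum zero, and put
\[Z^j=C_1\cup(a^j+C_2).\]
A triple point corresponds to three values with sum zero.
By the choice of the $a^j$, these values lie all in $C_1$ or all in the cosets of $C_2$.
So the triple points are indexed by two copies of $\{x\in(\Z/p)^3\mid x_1+x_2+x_3=0\}$, and the poset of layers does not depend on $C_1$ and $C_2$.

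The group $\Z^l/K$ is the sum of two copies of
\[\langle u_x,v_x,w_x\ (x\in\Z/p)\mid u_x+v_y+w_{-x-y}=0\rangle.\]
The relations say that $u_0+v_0+w_0=0$ and that $u_x-u_0=v_x-v_0=w_x-w_0$ is additive in $x$.
So each copy is $\Z^2\oplus\Z/p$.
Thus $t=p^2$, and $Q$ maps the torsion subgroup $(\Z/p)^2\subseteq\ker N/K$ onto $C_1+C_2$.

The rank of the group in Lemma~\ref{lem:indec} does not depend on $C_1$ and $C_2$.
Its torsion is the kernel of $Q$ on $(\Z/p)^2$, which is $\Z/p$ if $C_1=C_2$ and zero otherwise.
Hence, over a field of characteristic $p$, the two algebras need different numbers of generators of degree $2$.
A ring $R$ in which $p$ is not invertible maps to such a field, and $H^\bullet(M;R)=H^\bullet(M)\otimes R$.
This proves Theorem~\ref{thm:sharp}(1).
\end{example}

\subsection{Central examples}
By \eqref{eq:comp}, the poset of a central arrangement is determined by $\rk$ and by the functor $S\mapsto\tors(\Gamma/\Gamma_S)$.

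\begin{example}\label{ex:three}
For $r\in\{0,48p\}$ let $\Gamma=\Z^3+\Z\gamma$, where $\gamma=p^{-6}(e_3-re_1)$.
Take the five characters $\chi_s=(1,s,s^2)$ with $s=0,\dots,4$.
In the basis $e_1,e_2,\gamma$ they define the connected divisors
\[(1+rs^2)P_1+sP_2+p^6s^2P_3=0.\]

Suppose that $S\subseteq\{s,s'\}$.
The form $ss'x_1-(s+s')x_2+x_3$ vanishes on $\Gamma_S$ and is integral on $\Z^3$.
Its value at $\gamma$ is $(1-rss')/p^6$, which has denominator exactly $p^6$.
So $\Gamma\cap\Q\Gamma_S\subseteq\Z^3$, and $\tors(\Gamma/\Gamma_S)=\tors(\Z^3/\Gamma_S)$.

Suppose that $|S|\ge3$.
The Vandermonde determinants of triples are $2$, $6$, $12$ and $16$, so $\Gamma_S\supseteq48\Z^3$.
Hence $\Gamma/\Gamma_S$ is obtained from $\Z^3/\Gamma_S$ by adjoining a generator $\gamma$ with $p^6\gamma=e_3$.
Both descriptions are natural in $S$ and do not involve $r$, so the two posets are isomorphic.

The group $N^{(2)}$ consists of the values at $s=0,\dots,4$ of the integer combinations of
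\[(1+rs^2)^2,\quad s+rs^3,\quad s^2,\quad p^6s^3,\quad p^6(s^2+rs^4),\quad p^{12}s^4.\]
These generate a subgroup of index $p^{12}\gcd(r,p^6)$ in the integer polynomials of degree at most $4$.
Evaluation at the five points has determinant $288$.
By Lemma~\ref{lem:H1},
\[|\tors H^2(M(\A);\Z)|=288\,p^{12}\gcd(r,p^6).\]
Since $p^6\nmid48p$ for every prime $p$, this proves Theorem~\ref{thm:sharp}(2).
\end{example}

\begin{example}
Let $p\ge7$. In $\Z^4$, with basis $e_0,\dots,e_3$, take the six characters $e_i$ and $e_i+e_0$ for $i=1,2,3$.
Every subset of them generates a direct summand of $\Z^4$.
For an integer $x\not\equiv0,1,2,3\pmod p$ put
\[\gamma=xe_0+e_1+e_2+e_3,\qquad\Gamma=\Z^4+\Z\,\gamma/p.\]
A subset of rank at most $3$ is killed by a coordinate $z_i$ with $i\ge1$, or by a form $z_0-\sum_{j\in J}z_j$ with $J\subseteq\{1,2,3\}$.
None of these forms vanishes at $\gamma$ modulo $p$.
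So $\tors(\Gamma/\Gamma_S)$ is zero for $\rk S\le3$, and is $\Gamma/\Z^4\simeq\Z/p$ for $\rk S=4$.
The poset does not depend on $x$, and $m=p$.

By Lemma~\ref{lem:H1}, the first Betti number over $\F_p$ is $8$ plus the dimension of the space of relations among the squares of the characters modulo $p\Gamma$.
The image of $\Z^4$ in $\Gamma/p\Gamma$ is $\F_p^4/\langle\gamma\rangle$.
So a relation is an identity
\[\sum_{i=1}^3\bigl(a_ie_i^2+b_i(e_i+e_0)^2\bigr)=\gamma\cdot\sum_{i=0}^3v_ie_i\]
in $\F_p[e_0,\dots,e_3]$.
The coefficients of $e_ie_j$, for $1\le i<j\le3$, give $v_1=v_2=v_3=0$.
The other coefficients give $a_i=-b_i$, $2b_i=v_0$ and $b_1+b_2+b_3=xv_0$.
Hence the Betti number is $9$ if $2x\equiv3\pmod p$ and $8$ otherwise.
Both cases occur for $p\ge7$, which proves Theorem~\ref{thm:sharp}(3).
\end{example}

\begin{example}
Let $v_1,\dots,v_8\in\F_p^3$ be vectors, any three of which are independent, and let $C\subseteq\F_p^8$ be the space of their linear relations.
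Take $\Gamma=\Z^8+\frac1pC$ and $\chi_i=e_i$.
Then $\tors(\Gamma/\Gamma_S)\simeq C\cap\F_p^S$ has order $p^{\max(|S|-3,0)}$, so the arithmetic matroid depends only on $p$.

The complement is the quotient of $(E\setminus E[p])^8$ by the group of translations $\Hom(\F_p^8/C,E[p])$.
As a representation of $E[p]$, the space $H^1(E\setminus E[p];\CC)$ is the sum of $H^1(E;\CC)$ and of one line for each non-trivial character.
Products of classes of positive degree vanish on $E\setminus E[p]$.
We compute $H^\bullet(M(\A);\CC)$ by taking invariants in the K\"unneth formula, and let $\bar H$ be its quotient by the ideal generated by $H^1(M(\A);\CC)=H^1(E^8;\CC)$.
Then $\bar H$ has a basis $u_\psi$ indexed by $\psi\in C\oplus C$, with $\deg u_\psi=|\supp\psi|$. The product is
\[u_\psi u_{\psi'}=\begin{cases}\pm u_{\psi+\psi'}&\text{if }\supp\psi\cap\supp\psi'=\emptyset,\\0&\text{otherwise.}\end{cases}\]

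Each $4$-set is the support of $p^2-1$ elements $\psi$, and there are $35$ partitions of $[8]$ into two $4$-sets. Hence
\begin{equation}\label{eq:count}
\dim(\bar H^4\cdot\bar H^4)\le35(p^2-1)^2.
\end{equation}
The inequality is strict exactly when some $\psi$ of full support splits as a sum along two different partitions.
We claim that this happens if and only if the eight points of $\mathbb P^2(\F_p)$ can be paired so that the four joining lines are concurrent.

Suppose that $\psi$ splits along the partitions given by $S$ and $S'$, and let $y\in C$ be a non-zero component of $\psi$.
The sums $\sum y_iv_i$ over $S\cap S'$, $S\setminus S'$, $S'\setminus S$ and the remaining set are $w,-w,-w,w$ for some vector $w$.
These sets have sizes $a,4-a,4-a,a$ with $1\le a\le3$, so $w\ne0$.
No two $v_i$ are proportional, hence $a=2$ and the four lines pass through $w$.
Conversely, a common point $w$ of four such lines is none of the $v_i$.
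Expressing $w,-w,-w,w$ in terms of the four pairs gives an element $y\in C$ of full support, and $\psi=(y,0)$ splits twice.

Now take $v_i=(1,s_i,s_i^2)$.
If the $s_i$ are $\pm1,\pm2,\pm3,\pm4$, then the four lines joining opposite values pass through $(0,1,0)$.
On the other hand, each pairing imposes a non-trivial polynomial condition on the $s_i$.
So there are eight distinct integers that satisfy none of these conditions, and this remains true modulo every large prime.
For large $p$, the inequality \eqref{eq:count} is strict for the first choice and is an equality for the second.
This proves Theorem~\ref{thm:sharp}(4).
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The first statement follows from Theorems~\ref{thm:ring} and~\ref{thm:sharp}(1).
Taking the product with a power of $E$ changes neither the indecomposables of degree $2$ nor the torsion of $H^2$.
So Examples~\ref{ex:uni} and~\ref{ex:three} give the negative statements for all $n\ge2$ and all $n\ge3$, respectively.
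In rank at most $1$ we have $m=t=1$, and Theorem~\ref{thm:ring} applies with $R=\Z$.

It remains to treat the groups of an essential arrangement in $E^2$.
By \eqref{eq:vanish} they are determined by $H_1$ and by the Euler characteristic $\sum_{\rk S=2}(-1)^{|S|}c(S)$.
Choose coordinates with $\chi_1=(1,0)$ and write $\chi_i=(a_i,b_i)$.
By Lemma~\ref{lem:H1}, the group $H_1$ is determined by the greatest common divisors of the minors of each size of the matrix with columns $(a_i^2,a_ib_i,b_i^2)$.
In size $1$ this is $1$, and in size $2$ it is $\gcd_i(b_i)=m$.
The minors of size $3$ are the Vandermonde products
\[\pm\det(\chi_i,\chi_j)\det(\chi_i,\chi_k)\det(\chi_j,\chi_k),\]
whose absolute values are determined by $c$.
\end{proof}

We leave two questions open.

\begin{question}
Does the poset of layers determine the Betti numbers over $\F_p$ for $p=2,3,5$?
\end{question}

\begin{question}
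For $p\nmid mt$, does the poset of layers determine the cochain algebra $C^\bullet(M(\A);\F_p)$ up to quasi-isomorphism?
\end{question}

\end{document}
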